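\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cl}{C\!\ell}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\ab}{\mathfrak{ab}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
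\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Prolongations of super-Poincar\'e algebras by traces]
{An elementary proof of the classification of maximal transitive prolongations of super-Poincar\'e algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altomani and Santi determined the maximal transitive prolongation, in Tanaka's sense, of every complex supertranslation algebra $\m=V\oplus W$. Their argument relies on the classifications of the simple finite-dimensional and of the simple linearly compact Lie superalgebras. We give a short proof that needs neither. Its main step compares two traces of one Jacobi identity and shows that, for $\dim V\geq5$, a non-zero element of degree one can exist only if $\dim W=8(6-\dim V)$. Finite-dimensionality is reduced to Liouville's theorem on conformal vector fields, and the exceptional prolongations are then recognized by means of an $\fsl(2)$-triple.
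\end{abstract}
\maketitle

\section{Introduction}
Flat superspace carries a canonical odd distribution. In most dimensions the symmetries of this distribution are only those of the super-Poincar\'e algebra, together with dilations and internal symmetries. In a few low dimensions there are more, and they form a superconformal algebra. Altomani and Santi \cite{AS2} made this precise as a theorem on Tanaka prolongations. The purpose of this paper is to prove their theorem by linear algebra.

\subsubsection*{Supertranslation algebras and their prolongations}
Let $V$ be a complex vector space of dimension $n\geq1$ with a non-degenerate symmetric form $(\cdot,\cdot)$, and let $\Cl(V)$ be its Clifford algebra, with relations $uv+vu=-2(u,v)$. Let $W$ be a $\Cl(V)$-module with $N\geq1$ irreducible summands. The element $u\wedge v=(u,\cdot)v-(v,\cdot)u$ of $\so(V)$ acts on $W$ as $\frac14(uv-vu)$. As an $\so(V)$-module, $W$ is the sum of $N$ copies of the spinor module $\Sp$, which has dimension $2^{\lfloor n/2\rfloor}$; see \cite{LM}.

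\begin{definition}[\cite{AC,AS2}]
Let $\B$ be a non-degenerate bilinear form on $W$ such that, for a fixed sign $\epsilon$,
\begin{equation}\label{eq:B}
\B(s,t)=\epsilon\B(t,s),\qquad \B(vs,t)=\epsilon\B(s,vt)\qquad(v\in V,\ s,t\in W).
\end{equation}
The associated \emph{supertranslation algebra} is the graded Lie superalgebra $\m$ with even part $\m_{-2}=V$, odd part $\m_{-1}=W$ and bracket
\begin{equation}\label{eq:bracket}
([s,t],v)=\B(vs,t).
\end{equation}
\end{definition}

This bracket is $\so(V)$-equivariant, satisfies $[W,W]=V$, and is \emph{non-degenerate}: $[s,W]=0$ only for $s=0$.

A \emph{transitive prolongation} of $\m$ is a graded Lie superalgebra $\g=\bigoplus_{p\geq-2}\g_p$ with finite-dimensional components and $\g_{<0}=\m$, in which no non-zero element of non-negative degree commutes with $W$. Tanaka's construction \cite{T} gives a \emph{maximal} one, into which every other embeds by a graded homomorphism that is the identity on $\m$. From now on $\g$ denotes the maximal one.

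Its component $\g_0$ consists of all derivations of $\m$ of degree zero. It contains $\so(V)$, the grading element $E$, and the algebra
\[
\h_0=\{X\in\g_0\mid [X,V]=0\}
\]
of internal symmetries. Transitivity and induction on $p$ show that $\g_p$ has the parity of $p$, that $\ad E=p$ on $\g_p$, and that $\g_1=0$ forces $\g_p=0$ for all $p\geq1$.

\subsubsection*{The classification}
The result to be proved is Theorem~\ref{main}, which is \cite[Theorem~5.1]{AS2}. For $n=1,2$ it identifies $\g$ with the sum of $n$ copies of the contact superalgebra $K(1|N)$. For $n\geq3$ it says that $\g=\m\oplus\so(V)\oplus\C E\oplus\h_0$, apart from the cases in Table~\ref{tab}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|l|}
\hline
$\g$ & $n$ & $N$ & $\h_0$ & simple roots\\
\hline\hline
$\osp(1|4)$ & $3$ & $1$ & $0$ & $\delta_1-\delta_2,\ \underline{\delta_2}$\\
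\hline
$\osp(2|4)$ & $3$ & $2$ & $\so(2)$ & $\delta_1-\delta_2,\ \underline{\delta_2-\ve_1},\ \underline{\delta_2+\ve_1}$\\
\hline
$\osp(N|4)$ & $3$ & $2m+1\geq3$ & $\so(N)$ & $\delta_1-\delta_2,\ \underline{\delta_2-\ve_1},\ \Sigma_m,\ \ve_m$\\
\hline
$\osp(N|4)$ & $3$ & $2m\geq4$ & $\so(N)$ & $\delta_1-\delta_2,\ \underline{\delta_2-\ve_1},\ \Sigma_m,\ \ve_{m-1}+\ve_m$\\
\hline
$\pgl(N|4)$ & $4$ & any & $\gl(N)$ & $\delta_1-\delta_2,\ \underline{\delta_2-\ve_1},\ \Sigma_N,\ \underline{\ve_N-\delta_3},\ \delta_3-\delta_4$\\
\hline
$\ab(3)$ & $5$ & $2$ & $\fsl(2)$ & $\delta,\ \underline{\tfrac12(\ve_1-\ve_2-\ve_3-\delta)},\ \ve_3,\ \ve_2-\ve_3$\\
\hline
\end{tabular}
\medskip
\caption{The exceptional prolongations.}\label{tab}
\end{table}

Here $\pgl(N|4)=\gl(N|4)/\C\,\mathrm{Id}$, which is isomorphic to $\fsl(N|4)$ for $N\neq4$, and $\ab(3)$ is the Lie superalgebra also called $F(4)$. Roots are written in the usual coordinates, and $\Sigma_m$ stands for the chain $\ve_1-\ve_2,\dots,\ve_{m-1}-\ve_m$. The underlined simple roots are odd and have degree $1$. The others are even and have degree $0$. These are the simple systems of the Dynkin diagrams in \cite[Table~1]{AS2}.

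\subsubsection*{Earlier work and method}
The proof in \cite{AS2} first shows that if $\g_1\neq0$, then $\g$ is semisimple and has a simple minimal ideal. Finite-dimensionality is obtained from Weisfeiler filtrations and Kac's work on linearly compact Lie superalgebras \cite{K98}. The authors then examine the gradings of all simple finite-dimensional Lie superalgebras \cite{K77}. The later treatments that we know, such as \cite{KST,HRSW}, quote the theorem from \cite{AS2}. The earlier results of Nahm \cite{N} and Shnider \cite{Sh} concern superalgebras that are assumed from the start to contain the conformal algebra.

We replace the structure theory and both classifications by three observations.
\begin{enumerate}
\item Liouville's theorem gives $(\ad V)^3\g_4=0$. Since $V$ is central in $\m$ and $W$ is odd, this already bounds the degrees that occur in $\g$.
\item If $n\geq5$ and $\g_1\neq0$, two traces of the Jacobi identity give $\dim W=8(6-n)$. This excludes all $n\geq6$, and all $N\neq2$ for $n=5$, at once.
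\item In the remaining cases $\g$ contains the algebra listed in Table~\ref{tab}, hence an $\fsl(2)$-triple through $E$. Then $\dim\g_p=\dim\g_{-p}$, which leaves no room for further elements.
\end{enumerate}
Besides Tanaka's construction, we use only textbook facts on spinors, $\fsl(2)$ and enveloping algebras, and the standard descriptions of the superalgebras named in the theorem.

Several ingredients are due to others. The description of $\g_0$ and the embedding of $\g_1$ into $W$ come from \cite{AS1,AS2}; we prove them again in Section~\ref{sec:prelim}. Observation (1) is an algebraic form of a familiar fact: a superconformal Killing field is determined by its vector component, which satisfies the conformal Killing equation (see \cite[\S2]{HL}). The gradings in (3) are the usual ones of the superconformal algebras \cite{N}. It is also well known in physics that the odd Jacobi identity requires gamma matrix identities valid only in low dimensions \cite[\S3]{Mi}, and taking traces is a standard way to test such identities. We have not found the formula in (2) in the literature.

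\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} treats $\g_0$ and $\g_1$. Section~\ref{sec:fin} proves (1) and (2), and Section~\ref{sec:exc} proves (3). Section~\ref{sec:class} adds the cases $n=1,2$ and completes the proof. Section~\ref{sec:lie}, which is not needed for the theorem, applies the same traces to Lie algebras.

\subsubsection*{Notations}
We fix an orthonormal basis $e_1,\dots,e_n$ of $V$ and put $e_{ab}=e_ae_b$. An element of $\Cl(V)$ and its action on $W$ are denoted by the same symbol, and $\Cl(V)_{\bar0}$ is the even Clifford algebra. All traces are ordinary traces on $W$. The adjoint of $A\in\operatorname{End}(W)$ with respect to $\B$ is written $A^*$.

\section{Preliminary results}\label{sec:prelim}
The Clifford relations and \eqref{eq:B} give
\begin{equation}\label{eq:cliff}
\tr(uv)=-(u,v)\dim W,\qquad \B(e_as,e_at)=-\B(t,s).
\end{equation}
In particular, a product of an even number of the $e_a$ preserves $\B$.

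\begin{proposition}\label{prop:g0}
If $X\in\g_0$ acts on $W$ by the operator $A$, then
\begin{equation}\label{eq:conf}
([X,v],v)=\frac{2\tr A}{\dim W}\,(v,v)\qquad(v\in V).
\end{equation}
The action of $\h_0$ on $W$ commutes with $\Cl(V)_{\bar0}$, and $\g_0=\so(V)\oplus\C E\oplus\h_0$ is a direct sum of ideals.
\end{proposition}

\begin{proof}
Let $M$ be the action of $X$ on $V$, and $M^T$ its transpose. By \eqref{eq:bracket}, the derivation rule $M[s,t]=[As,t]+[s,At]$ is the identity
\[
M^Tv=vA+A^*v\qquad(v\in V)
\]
between operators on $W$. Multiply it by $v$ and take the trace. As $\tr A^*=\tr A$, we get \eqref{eq:conf}. Thus $M$ is the sum of a skew operator and a scalar, and $\g_0=\so(V)\oplus\C E\oplus\h_0$ as a vector space.

If $X\in\h_0$, then $vA=-A^*v$. Multiplying by $v$ on both sides gives $Av=-vA^*$ for non-isotropic $v$, hence for all $v$. Therefore $uvA=-uA^*v=Auv$. So $\h_0$ commutes with $\Cl(V)_{\bar0}$, and in particular with $\so(V)$. Finally, $E$ is central in $\g_0$.
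\end{proof}

\begin{lemma}\label{lem:g1}
Let $D\in\g_1$, and for $s\in W$ let $A_s$ be the action of $[D,s]\in\g_0$ on $W$. Define $\phi\in W$ by
\begin{equation}\label{eq:phi}
\tr A_s=-\tfrac12\dim W\;\B(\phi,s)\qquad(s\in W).
\end{equation}
Then there are operators $H_s$, linear in $s$ and commuting with $\Cl(V)_{\bar0}$, such that for all $s,t\in W$
\begin{align}
A_s&=H_s-\tfrac12\sum_{a<b}\B(e_{ab}\phi,s)\,e_{ab},\label{eq:A}\\
A_st+A_ts&=\sum_a\B(e_as,t)\,e_a\phi.\label{eq:J}
\end{align}
If $n\geq3$ and $D\neq0$, then $\phi\neq0$.
\end{lemma}

\begin{proof}
Since $[s,v]=0$, the Jacobi identity gives $[[D,s],v]=[[D,v],s]$, that is,
\begin{equation}\label{eq:Dv}
([[D,s],v],u)=\B(u\,[D,v],s)\qquad(u,v\in V).
\end{equation}
Put $u=v$ and compare with \eqref{eq:conf} and \eqref{eq:phi}. We obtain $v\,[D,v]=-(v,v)\phi$. Hence
\[
[D,v]=v\phi
\]
for non-isotropic $v$, and so for all $v$. Now \eqref{eq:J} is the Jacobi identity $[[D,s],t]+[[D,t],s]=[D,[s,t]]$.

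By \eqref{eq:Dv}, $([[D,s],e_a],e_b)=-\B(e_{ab}\phi,s)$ for $a<b$. So the component of $[D,s]$ in $\so(V)$ is $-\sum_{a<b}\B(e_{ab}\phi,s)\,e_a\wedge e_b$. Let $H_s$ be the action on $W$ of the component in $\C E\oplus\h_0$. As $e_a\wedge e_b$ acts by $\frac12e_{ab}$, Proposition~\ref{prop:g0} gives \eqref{eq:A}.

Suppose that $n\geq3$ and $\phi=0$. Then $A_s=H_s$ and $H_st=-H_ts$. The bilinear map $(s,t)\mapsto H_st$ is $\Cl(V)_{\bar0}$-linear in $t$, hence also in $s$. Evaluate it at $(e_{12}s,e_{13}t)$ and extract the two factors in either order:
\[
e_{12}e_{13}H_st=e_{13}e_{12}H_st.
\]
Since $e_{12}$ and $e_{13}$ are invertible and anticommute, $H_st=0$. Thus $[[D,W],W]=0$, and $D=0$ by transitivity.
\end{proof}

\section{Finite-dimensionality and the trace identity}\label{sec:fin}

\subsection{Finite-dimensionality}
The enveloping algebra $\U(\m)$ acts on $\g$ through the adjoint representation. Let $\U_k(\m)$ be the span of all products of $k$ elements of $W$; it maps $\g_p$ to $\g_{p-k}$. By the Poincar\'e--Birkhoff--Witt theorem, $\U_k(\m)$ has a basis of monomials
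\begin{equation}\label{eq:pbw}
v_1\cdots v_j\,s_1\cdots s_l,\qquad 2j+l=k,
\end{equation}
where the $v_i$ are basis vectors of $V$ and the $s_i$ are \emph{distinct} basis vectors of $W$, both taken in a fixed order.

\begin{lemma}\label{lem:test}
If $X\in\g_p$, $p\geq0$, and $\U_{p+2}(\m)X=0$, then $X=0$.
\end{lemma}

\begin{proof}
By transitivity and non-degeneracy, a non-zero homogeneous element of degree at least $-1$ has a non-zero bracket with some element of $W$. Apply this $p+2$ times.
\end{proof}

\begin{theorem}\label{thm:fin}
If $n\geq3$, then $\g$ is finite-dimensional.
\end{theorem}

\begin{proof}
We first show that $(\ad V)^3\g_4=0$. This is the classical computation behind Liouville's theorem (see \cite[Chapter~I]{Ko}). For $Y\in\g_4$ and $x,y,z,w\in V$, put
\[
T(x,y,z,w)=([z,[x,[y,Y]]],w).
\]
As $V$ is abelian, $T$ is symmetric in $x,y,z$. Applying \eqref{eq:conf} to $[x,[y,Y]]\in\g_0$, we get
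\[
T(x,y,z,w)+T(x,y,w,z)=2q(x,y)(z,w)
\]
for some symmetric bilinear form $q$. If $x,y$ are orthonormal, then
\[
q(x,x)=T(x,x,y,y)=T(x,y,x,y)=-T(x,y,y,x)=-q(y,y).
\]
For an orthonormal triple this gives $q(x,x)=-q(y,y)=q(z,z)=-q(x,x)$. Every unit vector belongs to such a triple, so $q=0$. Then $T$ is symmetric in its second and third arguments and skew in its third and fourth. Hence $T=0$.

Now let $X\in\g_p$ with $p>\dim W+2$. A monomial \eqref{eq:pbw} with $k=p+2$ has $l\leq\dim W$, hence $j\geq3$. It is therefore of the form $v_1v_2v_3u$ with $uX\in\g_4$, and it annihilates $X$. By Lemma~\ref{lem:test}, $X=0$.
\end{proof}

\subsection{The trace identity}

\begin{theorem}\label{thm:trace}
If $n\geq5$ and $\g_1\neq0$, then $\dim W=8(6-n)$. Consequently $n=5$ and $N=2$.
\end{theorem}

\begin{proof}
Take $0\neq D\in\g_1$ and use the notation of Lemma~\ref{lem:g1}. Since $\phi\neq0$, we can fix $s\in W$ with $\B(\phi,s)=1$. Let $\theta$ be the trace of the operator $t\mapsto A_ts$. Regard both sides of \eqref{eq:J} as operators applied to $t$, and take their traces. By \eqref{eq:phi} and \eqref{eq:cliff},
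\begin{equation}\label{eq:tr1}
-\tfrac12\dim W+\theta=\sum_a\B(e_as,e_a\phi)=-n.
\end{equation}

To eliminate $\theta$, we use $c=e_1e_2e_3e_4$. This element preserves $\B$ and satisfies $c^2=1$. It anticommutes with $e_1,\dots,e_4$ and commutes with $e_5,\dots,e_n$. Replace $s$ by $cs$ in \eqref{eq:J} and multiply by $c$:
\begin{equation}\label{eq:Jc}
cA_{cs}\,t+cA_tc\,s=\sum_a\B(e_acs,t)\,ce_a\phi.
\end{equation}
We compute the traces of the three terms, again as operators applied to $t$.

\smallskip\noindent\emph{First term.}
An operator that anticommutes with an invertible operator is traceless. The operator $cH_{cs}$ anticommutes with $e_{15}$. Each $ce_{ab}$ is, up to sign, a product of two, four or six distinct basis vectors, and it anticommutes with each of them. So $\tr(cA_{cs})=0$ by \eqref{eq:A}.

\smallskip\noindent\emph{Second term.}
Conjugation by $c$ fixes $H_t$, and it changes the sign of $e_{ab}$, $a<b$, exactly when $a\leq4<b$. Hence
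\[
cA_tc\,s=A_ts+\sum_{a\leq4<b}\B(e_{ab}\phi,t)\,e_{ab}s.
\]
As $\B(e_{ab}\phi,e_{ab}s)=1$, the trace is $\theta+4(n-4)$.

\smallskip\noindent\emph{Right-hand side.}
The trace is $\sum_a\B(e_acs,ce_a\phi)$. The summand equals $-\B(e_as,e_a\phi)=1$ for $a\leq4$, and $\B(e_as,e_a\phi)=-1$ for $a>4$. The sum is $8-n$.

\smallskip
Thus \eqref{eq:Jc} gives
\begin{equation}\label{eq:tr2}
\theta+4(n-4)=8-n.
\end{equation}
Subtracting \eqref{eq:tr1}, we find $\frac12\dim W+4(n-4)=8$, that is, $\dim W=8(6-n)$. Since $W\neq0$, this forces $n=5$ and $4N=\dim W=8$.
\end{proof}

\begin{remark}
The proof uses the action of the whole Clifford algebra. For $n=6$ the element $ce_{56}$ acts on a semi-spinor module by a non-zero scalar, so it is not traceless there. There is thus no conflict with the chiral six-dimensional superconformal algebras $\osp(8|2m)$, whose negative parts are not supertranslation algebras in the present sense.
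\end{remark}

\section{The exceptional prolongations}\label{sec:exc}

\subsection{Normal forms}
We first check that in dimensions $3$, $4$ and $5$ the bracket is essentially unique.

\begin{lemma}\label{lem:normal}
Let $n\in\{3,4,5\}$. Up to graded isomorphism, there is at most one Lie superalgebra $V\oplus\Sp^{\oplus N}$, with $V$ in degree $-2$ and odd part $\Sp^{\oplus N}$ in degree $-1$, whose bracket is non-degenerate and $\so(V)$-equivariant. For a supertranslation algebra, $\h_0$ is isomorphic to $\so(N)$, $\gl(N)$, $\fsp(N)$ for $n=3,4,5$ respectively.
\end{lemma}

\begin{proof}
For $n=3$ we have $\so(V)=\fsl(2)$, $S^2\Sp=V$ and $\Lambda^2\Sp=\C$. For $n=5$ we have $\so(V)=\fsp(4)$, $S^2\Sp=\so(V)$ and $\Lambda^2\Sp=V\oplus\C$. In both cases there is a non-zero equivariant map $\mu\colon\Sp\otimes\Sp\to V$, unique up to a scalar. It is symmetric for $n=3$ and skew for $n=5$. Write the odd part as $\Sp\otimes U$, with $\dim U=N$. The bracket is then
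\begin{equation}\label{eq:normal}
[s\otimes x,t\otimes y]=\beta(x,y)\,\mu(s,t)
\end{equation}
for a non-degenerate form $\beta$ on $U$, symmetric for $n=3$ and skew for $n=5$.

For $n=4$ we have $\so(V)=\fsl(2)\oplus\fsl(2)$, $\Sp=\Sp^+\oplus\Sp^-$ and $V=\Sp^+\otimes\Sp^-$, and $V$ does not occur in $\Sp^\pm\otimes\Sp^\pm$. Write the odd part as $(\Sp^+\otimes U)\oplus(\Sp^-\otimes U')$. Each of the two summands is abelian. The bracket between them is \eqref{eq:normal}, with $\mu(s,t)=s\otimes t$ and a perfect pairing $\beta\colon U\times U'\to\C$.

In each case $\beta$ is unique up to a change of bases. By Proposition~\ref{prop:g0} and Schur's lemma, $\h_0$ consists of the elements of $\gl(U)$, or of $\gl(U)\oplus\gl(U')$, that preserve $\beta$.
\end{proof}

The brackets \eqref{eq:normal} are those of \cite[Examples~4.7--4.9]{AS2}.

\subsection{Identification of the maximal prolongation}
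We need the following description of three Lie superalgebras $\s$, for which we refer to \cite[\S2]{K77}. The even part is $\s_{\bar0}=\so(n+2)\oplus\fr$, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
n&\s&\so(n+2)&\fr&\s_{\bar1}\\ \hline
3&\osp(N|4)&\fsp(4)&\so(N)&\C^4\otimes\C^N\\
4&\pgl(N|4)&\fsl(4)&\gl(N)&\C^4\otimes(\C^N)^*\oplus(\C^4)^*\otimes\C^N\\
5&\ab(3)&\so(7)&\fsl(2)&\C^8\otimes\C^2
\end{array}
\]
In each row $\s_{\bar1}$ is the sum of $N$ copies of the spinor module of $\so(n+2)$, with $N=2$ in the last row, and $\fr$ acts faithfully on it. Moreover, each of $\osp(N|4)$, $\gl(N|4)$ and $\ab(3)$ has a non-degenerate even invariant bilinear form $\kappa$.

\begin{theorem}\label{thm:exc}
Suppose that $n=3$, or $n=4$, or $(n,N)=(5,2)$, and let $\s$ be the corresponding algebra above. Then $\g\cong\s$, with the grading of Table~\ref{tab}.
\end{theorem}

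\begin{proof}
\emph{The grading.}
Write $\C^{n+2}=\C^2\oplus V$ as an orthogonal sum, and let $E\in\so(\C^2)\subset\s$ be the element with eigenvalues $\pm2$ on $\C^2$. Grade $\s$ by the eigenvalues of $\ad E$. On the spinor module of $\so(n+2)$, the element $E$ has eigenvalues $\pm1$, and each eigenspace is a copy of $\Sp$. So, as $\so(V)$-modules,
\[
\s_{\pm2}\cong V,\qquad\s_{\pm1}\cong\Sp^{\oplus N},\qquad\s_0=\so(V)\oplus\C E\oplus\fr,
\]
and there are no other components. In the coordinates of Table~\ref{tab}, the non-zero values on $E$ are
\[
\begin{array}{ll}
\delta_1=\delta_2=1&\text{for }n=3,\\
\delta_1=\delta_2=1,\quad\delta_3=\delta_4=-1&\text{for }n=4,\\
\ve_1=2&\text{for }n=5.
\end{array}
\]
Hence the simple roots have the degrees stated there.

The subalgebra $\so(\C^2\oplus\C e_1)\cong\fsl(2)$ is spanned by an $\fsl(2)$-triple $(E_-,E,E_+)$ with $E_\pm\in\s_{\pm2}$. By the representation theory of $\fsl(2)$, the map $\ad E_+\colon\s_{-1}\to\s_1$ is bijective, and $\ad E_-$ is injective on $\s_1$ and on $\s_2$.

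\smallskip\noindent\emph{The negative part of $\s$ is $\m$.}
Let $0\neq s\in\s_{-1}$. The form $\kappa$ pairs $\s_1$ perfectly with $\s_{-1}$. (For $n=4$ we compute in $\gl(N|4)$, which has the same components as $\s$ in non-zero degrees.) So there is $t\in\s_{-1}$ with
\[
\kappa(E_+,[s,t])=\kappa([E_+,s],t)\neq0.
\]
The bracket on $\s_{-1}$ is therefore non-degenerate, and Lemma~\ref{lem:normal} identifies $\s_{<0}$ with $\m$.

\smallskip\noindent\emph{The algebra $\s$ is transitive.}
Let $X\in\s_p$, $p\geq0$, commute with $\s_{-1}$. Then it also commutes with $\s_{-2}=[\s_{-1},\s_{-1}]$. If $p>0$, then $[E_-,X]=0$ gives $X=0$. If $p=0$, then $X\in\fr$, because $\so(V)\oplus\C E$ acts faithfully on $\s_{-2}$ and $\fr$ acts trivially. So $X$ commutes with $\s_1=[E_+,\s_{-1}]$ as well, hence with all of $\s_{\bar1}$, and $X=0$.

\smallskip\noindent\emph{Maximality.}
We now have $\s\subset\g$, and $E$ is the grading element of $\g$. By Theorem~\ref{thm:fin}, $\g$ is a finite-dimensional module over the triple $(E_-,E,E_+)$. Hence, for $p>0$,
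\[
\dim\g_p=\dim\g_{-p}=\dim\s_{-p}=\dim\s_p.
\]
Finally $\h_0\cong\fr$ by Lemma~\ref{lem:normal}, so $\dim\g_0=\dim\s_0$ by Proposition~\ref{prop:g0}. Thus $\g=\s$.
\end{proof}

\section{The classification}\label{sec:class}
The contact superalgebra $K(1|N)$ is the space $\C[z]\otimes\Lambda(\xi^1,\dots,\xi^N)$ with the contact bracket \cite{K98}. In its principal grading, a monomial with $j$ factors $z$ and $l$ factors $\xi^i$ has degree $2j+l-2$. The only brackets we need are
\[
[1,f]=2\frac{\partial f}{\partial z},\qquad
[\xi^i,f]=\xi^i\frac{\partial f}{\partial z}-\frac{\partial f}{\partial\xi^i}.
\]
The negative part is spanned by $1$ and the $\xi^i$, with $[\xi^i,\xi^j]=-\delta^{ij}$. An element that commutes with all the $\xi^i$ also commutes with $1$, so it is constant. Hence $K(1|N)$ is a transitive prolongation of its negative part.

\begin{theorem}[Altomani--Santi]\label{main}
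Let $\g$ be the maximal transitive prolongation of a supertranslation algebra $\m=V\oplus W$, where $n=\dim V$ and $W$ has $N$ irreducible Clifford summands.

If $n=1$, then $\g\cong K(1|N)$. If $n=2$, then $\g\cong K(1|N)\oplus K(1|N)$. In both cases $\g$ is infinite-dimensional.

If $n\geq3$, then $\g$ is finite-dimensional and $\g_0=\so(V)\oplus\C E\oplus\h_0$ is a direct sum of ideals. Moreover,
\begin{itemize}
\item[--] $\g\cong\osp(N|4)$ if $n=3$,
\item[--] $\g\cong\pgl(N|4)$ if $n=4$,
\item[--] $\g\cong\ab(3)$ if $n=5$ and $N=2$,
\end{itemize}
with $\m$ given by \eqref{eq:normal} and with the gradings of Table~\ref{tab}. In all other cases with $n\geq3$ we have $\g_p=0$ for every $p\geq1$.
\end{theorem}

\begin{proof}
For $n\geq3$, combine Proposition~\ref{prop:g0} with Theorems~\ref{thm:fin}, \ref{thm:trace} and~\ref{thm:exc}.

For $n\leq2$, we claim that $\m$ is the direct sum of $n$ ideals $\m^i=V^i\oplus W^i$, each isomorphic to $K(1|N)_{<0}$. If $n=1$, this holds because the bracket is a non-degenerate symmetric form on the $N$-dimensional space $W$. If $n=2$, let $W^1,W^2$ be the eigenspaces of $e_1\wedge e_2$ on $W$, with eigenvalues $\pm\sqrt{-1}/2$. They are exchanged by $e_1$, so both have dimension $N$. Let $V^1,V^2$ be its eigenlines on $V$, with eigenvalues $\pm\sqrt{-1}$. Equivariance gives $[W^1,W^2]=0$ and $[W^i,W^i]\subset V^i$, and non-degeneracy proves the claim.

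The sum of $n$ copies of $K(1|N)$ is thus a transitive prolongation of $\m$, and it embeds in $\g$. It remains to bound $\dim\g_p$ for $p\geq0$. An element $X\in\g_p$ defines linear maps
\[
f_i\colon\U_{p+2}(\m^i)\to[W^i,W]=V^i,\qquad f_i(u)=uX.
\]
For $n=2$, consider a product $u$ of $p+2$ elements of $W^1\cup W^2$ with factors of both kinds. Elements of $W^1$ and $W^2$ anticommute in $\U(\m)$, so a factor of either kind can be moved to the far left. Hence $uX\in V^1\cap V^2=0$. By Lemma~\ref{lem:test}, for both values of $n$ the maps $f_i$ therefore determine $X$. Counting the monomials \eqref{eq:pbw}, we obtain
\[
\dim\g_p\leq\sum_{i=1}^n\dim\U_{p+2}(\m^i)=n\dim K(1|N)_p.
\]
So the embedding is onto.
\end{proof}

\section{Comparison with the Lie algebra case}\label{sec:lie}
Replace the first condition in \eqref{eq:B} by $\B(s,t)=-\epsilon\B(t,s)$, and let $W$ be even. Then \eqref{eq:bracket} defines a graded Lie algebra, called an \emph{extended translation algebra} in \cite{AS1}. The trace identity survives with one change of sign.

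\begin{proposition}
Let $\g$ be the maximal transitive prolongation of an extended translation algebra with $n\geq5$. If $\g_1\neq0$, then $\dim W=8(n-6)$, and moreover $n\in\{7,8\}$ and $N=1$.
\end{proposition}

\begin{proof}
Section~\ref{sec:prelim} applies with two changes: now $\B(e_as,e_at)=\B(t,s)$, and the left-hand side of \eqref{eq:J} is $A_st-A_ts$. So \eqref{eq:tr1} becomes $-\frac12\dim W-\theta=n$. For $k\in\{4,8\}$ with $k<n$, repeat the computation of \eqref{eq:tr2} with $c=e_1\cdots e_k$, using $e_{1n}$ in place of $e_{15}$. It gives $-\theta-k(n-k)=n-2k$. Hence
\[
\dim W=2k(n-k-2).
\]
For $k=4$ this is $\dim W=8(n-6)$, so $n\geq7$. If $n\geq9$, then $k=8$ is also allowed, and the two equations give $n=14$ and $\dim W=64$. This is impossible, since then $\dim\Sp=128$. For $n=7$ and $n=8$ we get $\dim W=\dim\Sp$.
\end{proof}

These two cases are realized by the Lie algebras $\mathrm F_4$ and $\mathrm E_6$ \cite{AS1}. The proposition and Theorem~\ref{thm:trace} are thus two instances of the single formula
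\[
\operatorname{sdim}W=8(n-6),
\]
where $\operatorname{sdim}$ denotes the superdimension. It is observed in \cite[\S6]{AS2} that $\ab(3)$ is the analogue of $\mathrm F_4$, although the two occur for different $n$. The formula accounts for the difference: an eight-dimensional module $W$ requires $n=7$ when it is even and $n=5$ when it is odd.

\end{document}
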